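\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\cut}[1]{\Vert #1\Vert_{\square}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Sensitivity Analysis with Polylogarithmically Many Gradients. Uniform Estimation of All Closed and Total Sobol' Indices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model with $d$ independent inputs has $2^d$ groups of variables, each with a closed and a total Sobol' index. Derivatives are commonly used to bound some of these indices at low cost. We prove that, for smooth models, $(\log d)^{O(1)}$ adaptively chosen gradient evaluations determine all of them simultaneously, to any fixed accuracy. No sparsity, low rank or small number of active inputs is assumed. At least of order $\log d$ gradients are necessary, while without derivatives the cost is $d$ up to logarithmic factors. The proof combines a derivative-based Parseval formula with a multilevel method that recovers any nonnegative tensor of fixed order, in cut norm, from polylogarithmically many noisy contractions.
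\end{abstract}

\tableofcontents

\section{Introduction}

Numerical simulators often depend on many uncertain parameters, and each run is expensive. Variance-based sensitivity analysis describes such a simulator through its ANOVA decomposition \cite{Hoeffding,Sobol}. The closed Sobol' index of a group of inputs is the share of variance that the group explains alone. Its total index is the share that is lost when the group is averaged out. Choosing the best $k$ inputs to keep, or splitting the inputs into weakly interacting blocks, requires comparing exponentially many of these indices.

The usual estimators have a cost that grows with the number $d$ of inputs. The pick-freeze design of \cite{Saltelli} spends about $d$ runs per replicate for single inputs only. Chaos expansions \cite{Sudret} give all the indices at once, but a chaos of degree $m$ has of order $d^m$ coefficients. Logarithmic costs are available when few inputs matter \cite{CastroJanon}.

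Derivatives offer another route, because an adjoint code returns the whole gradient for the price of a few runs. Poincar\'e inequalities turn derivative-based global sensitivity measures (DGSM) into upper bounds for single inputs \cite{SobolK,Lamboni}, interactions \cite{Crossed} and groups \cite{Zahm}. Roustant, Gamboa and Iooss \cite{RGI} obtain lower bounds by truncating a Parseval formula in the eigenbasis of a Poincar\'e differential operator. In general a gap remains between the two kinds of bounds, and narrowing it requires more and more chaos coefficients. Gradients have also been used to fit sparse expansions \cite{Peng,AdcockSui,Luthen}. These works leave open whether an adjoint can deliver the indices themselves, for all groups, when the model is too rich to be fitted.

We answer this question positively. Assume that the DGSM of the first few orders, taken in $L^4$, have bounded sums. Then $(\log d)^C$ gradient evaluations suffice to estimate the closed and total indices of all $2^d$ groups to a prescribed uniform accuracy (Theorem~\ref{thm:main}). For instance, this holds for every polynomial of degree $m$ in Gaussian inputs, although fitting such a polynomial takes of order $d^{m-1}$ gradients. The gain is due to the derivatives: with function values only, of order $d$ runs are necessary and $d(\log d)^C$ are sufficient. With gradients, of order $\log d$ runs remain necessary (Proposition~\ref{prop:lower}). These results count model runs. The exponent $C$ is large, and the computations between runs are not efficient.

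The main difficulty is uniformity. A union bound over the groups costs a factor $d$. Moreover, all the components of a gradient are observed at the same point, so their errors need not average out. We handle this by subsampling the inputs on $O(\log d)$ nested levels, and by building each level's estimate from too few bits to overfit the next subsample.

Section~\ref{sec:background} fixes the notation. Section~\ref{sec:parseval} shows how gradients measure blocks of interactions. Section~\ref{sec:tensor} contains the multilevel method. Section~\ref{sec:main} proves the main theorem and the lower bounds on the cost. Examples and open questions are in Sections~\ref{sec:examples} and~\ref{sec:further}.

\section{Background on sensitivity analysis}\label{sec:background}

Let $d\ge3$ and $[d]=\{1,\dots,d\}$. The inputs $X_1,\dots,X_d$ are independent, and $h(X)$ is square integrable. We assume that $X_i=\psi_i(Z_i)$, where $Z_i$ is standard normal and $\psi_i$ is a known $C^1$ map with $|\psi_i'|\le1$. After a change of units, this covers normal and triangular laws, as well as every continuous positive density on a compact interval.

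Write $h=\sum_{V\subseteq[d]}h_V$ for the ANOVA decomposition, $D_V=\mathrm{var}\,h_V(X_V)$ and $D=\sum_VD_V$. For $U,I\subseteq[d]$, set
\[
T_U=\sum_{V\cap U\neq\emptyset}D_V,\qquad D_I^\tot=\sum_{V\supseteq I}D_V .
\]
The total index of the group $U$ is $T_U/D$, and its closed index is $1-T_{[d]\setminus U}/D$. As $D=T_{[d]}$, it is enough to estimate the table $(T_U)$.

Let $\partial_I=\prod_{i\in I}\partial/\partial x_i$. The DGSM of $I$ is $\nu_I=\Vert\partial_Ih\Vert_2^2$. We measure smoothness by
\[
M_r=\sum_{|I|=r}\Vert\partial_Ih\Vert_4^2 ,
\]
where norms refer to the input law. Whenever $M_1,\dots,M_r$ are assumed finite, the derivatives involved are assumed continuous.

Composing $h$ with the $\psi_i$ preserves every $D_V$ and does not increase $M_r$. Hence \emph{we take the inputs standard normal from now on}. The Poincar\'e basis of \cite{RGI} then consists of the orthonormal Hermite polynomials $H_n$, which satisfy $H_n'=\sqrt n\,H_{n-1}$. Write $h=\sum_{\ell\in\mathbb N^d}c_\ell\prod_jH_{\ell_j}(x_j)$. Then $D_V$ is the sum of the $c_\ell^2$ over the multi-indices with support $V$, and $\nu_I=\sum_\ell c_\ell^2\prod_{i\in I}\ell_i$. Consequently
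\begin{equation}\label{eq:poincare}
D_I^\tot\le\nu_I\le\Vert\partial_Ih\Vert_4^2,\qquad \sum_V|V|D_V\le M_1 .
\end{equation}

Finally, let $\Delta_Sf$ denote $f(X)$ minus the value of $f$ obtained when the coordinates in $S$ are replaced by independent copies. The Maurey--Pisier inequality \cite{Pisier} states that $\E(\Delta_Sf)^4\le3(\pi/2)^4\,\E\big(\sum_{j\in S}(\partial_jf)^2\big)^2$. With the triangle inequality in $L^2$, it gives
\begin{equation}\label{eq:pisier}
\Vert\Delta_Sf\Vert_4^2\le5\sum_{j\in S}\Vert\partial_jf\Vert_4^2 .
\end{equation}
Throughout, $C(r)$ is a constant that depends only on $r$ and may change from line to line.

\section{Parseval formulas for blocks of interactions}\label{sec:parseval}

A tensor of order $r$ is a real function of $e=(e_1,\dots,e_r)\in[d]^r$. Given a position $l$ and vectors $a=(a_k)_{k\ne l}$ in $\R^d$, the \emph{contraction} of $W$ is the vector
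\[
W[a](v)=\sum_{e:\,e_l=v}W(e)\prod_{k\neq l}a_k(e_k),\qquad v\in[d].
\]

\begin{defi}[Queries]
Let $0\le W\le W^*$ be fixed tensors. A \emph{query of precision $\alpha\in(0,1/2]$} to $(W,W^*)$ specifies $l$ and $a$. Its answer $g\in\R^d$ is a function of the query and of fresh randomness such that, with probability at least $1-\alpha$,
\[
|g(v)-W[a](v)|\le\alpha\,W^*[\,|a|\,](v)\quad\text{for all }v .
\]
It is a \emph{set query} if each $a_k$ is the indicator of a set $A_k$.
\end{defi}

The error is proportional to the mass of the queried block, however small the block is. This is the property that will allow subsampling.

Fix $t\in(0,1/2]$. If $e$ has distinct entries, forming the set $I$, define
\[
W^{(r)}(e)=\sum_{V\supseteq I}(1-t)^{|V|-r}D_V,\qquad W^{(r)*}(e)=\Vert\partial_Ih\Vert_4^2 .
\]
Both tensors are set to zero on the other tuples. They are symmetric, $\Vert W^{(r)*}\Vert_1=r!\,M_r$, and $0\le W^{(r)}\le W^{(r)*}$ by (\ref{eq:poincare}).

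\begin{prop}[Gradients answer set queries]\label{prop:query}
Assume $M_1,\dots,M_r$ finite. A set query of precision $\alpha$ to $(W^{(r)},W^{(r)*})$ can be answered with $(\alpha t)^{-C(r)}\log d$ evaluations of $\nabla h$, or with $2d$ times as many evaluations of $h$.
\end{prop}

\begin{proof}
By symmetry we take $l=1$. Let $\tau=\alpha t/(2r)$. Give each coordinate an independent label: each of $1,\dots,r$ with probability $\tau$, the label $\star$ with probability $t$, and $0$ otherwise. Let $S_1$ be the set of coordinates labelled $1$ or $\star$. For $k\ge2$, let $S_k$ be the set of elements of $A_k$ labelled $k$. These sets are disjoint.

Let $X$ and $Z$ be independent standard normal vectors. Put $X_j'=\rho_jX_j+(1-\rho_j^2)^{1/2}Z_j$, where the $\rho_j$ are independent and uniform on $[0,1]$ for the coordinates labelled $1$, and $\rho_j=0$ for the others. Using the copies $X_j'$ in the differences, set
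\[
G_i=\Delta_{S_2}\cdots\Delta_{S_r}\,\partial_ih .
\]
Let $G_i'$ be the same expression with $X_{S_1}$ replaced by $X'_{S_1}$, and define
\[
Y_i=2^{1-r}\tau^{-r}\,\one\{i\text{ has label }1\}\;G_iG_i' .
\]
The whole vector $(Y_i)_{i\le d}$ requires $2^r$ gradients.

\emph{Mean.} Two standard normal variables with correlation $\rho$ satisfy $\E H_n(X_j)H_{n'}(X_j')=\rho^n\one\{n=n'\}$, with $0^0=1$. Condition on the labels and on $\rho$, with $i$ labelled $1$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
2^{1-r}\,\E\,G_iG_i'=\sum_{\ell:\,\ell_i\ge1}c_\ell^2\;\ell_i\rho_i^{\ell_i-1}\prod_{j\in S_1\setminus\{i\}}\rho_j^{\ell_j}\;\prod_{k=2}^r\one\{\mathrm{supp}\,\ell\cap S_k\ne\emptyset\}.
\end{equation}
The factor $\ell_i\rho_i^{\ell_i-1}$ integrates to one.

Let $V=\mathrm{supp}\,\ell$, and let $n_V$ count the tuples $(e_2,\dots,e_r)$ of distinct elements of $V\setminus\{i\}$ with $e_k\in A_k$. The remaining factors in (\ref{eq:parseval}) have a product in $[0,1]$. It vanishes unless, for one of these tuples, each $e_k$ has label $k$ and no other element of $V$ has label $\star$. It equals one if each $e_k$ has label $k$ and the other elements of $V\setminus\{i\}$ have label $0$. The latter events are disjoint for different tuples. Therefore
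\[
\sum_{V\ni i}n_V(1-t-r\tau)^{|V|-r}D_V\le\E Y_i\le\sum_{V\ni i}n_V(1-t)^{|V|-r}D_V=W^{(r)}[a](i).
\]
For every $n\ge0$, we have $(1-t)^n-(1-t-r\tau)^n\le r\tau n(1-t)^{n-1}\le r\tau/t=\alpha/2$. Also $\sum_{V\ni i}n_VD_V\le W^{(r)*}[a](i)$ by (\ref{eq:poincare}). So the bias is at most $(\alpha/2)W^{(r)*}[a](i)$.

\emph{Variance.} Given the labels, with $i$ labelled $1$, the variables $G_i$ and $G_i'$ have the same law. Applying (\ref{eq:pisier}) successively to $S_2,\dots,S_r$ gives $\Vert G_i\Vert_4^2\le5^{r-1}W^{(r)*}[a](i)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:var}
(\E Y_i^2)^{1/2}\le(3/\tau)^r\,W^{(r)*}[a](i).
\end{equation}
We answer with the coordinatewise median of $O(\log(d/\alpha))$ independent averages, each of $O(\alpha^{-2}(3/\tau)^{2r})$ copies of $Y$. The inequalities of Chebyshev and Hoeffding give the required precision.

\emph{Without derivatives.} Replace $G_i$ by $2^{-1/2}\Delta_{\{i\}}\Delta_{S_2}\cdots\Delta_{S_r}h$, where $Z_i$ is the copy of $X_i$. Form $G_i'$ by changing only the coordinates in $S_1\setminus\{i\}$. Then (\ref{eq:parseval}) holds with $1$ in place of $\ell_i\rho_i^{\ell_i-1}$, and (\ref{eq:var}) still holds. Each copy of $Y$ requires at most $2^{r+1}d$ values of $h$.
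\end{proof}

\begin{rem}
The same construction with $r=1$, no label $\star$ and any $\tau\in(0,1]$ gives
\[
D_i\;\le\;\E Y_i=\sum_{\ell:\,\ell_i\ge1}c_\ell^2\prod_{j\ne i}\Big(1-\frac{\tau\ell_j}{\ell_j+1}\Big)\;\le\;D_i^\tot .
\]
Here the Parseval series of \cite{RGI} is damped instead of truncated. This lower bound includes interactions of every order and tends to $D_i^\tot$ as $\tau\to0$. One replicate, for all $i$, costs two gradients.
\end{rem}

\section{Multilevel recovery of nonnegative tensors}\label{sec:tensor}

A \emph{test} is a family $f=(f_1,\dots,f_r)$ of vectors in $[-1,1]^d$. The cut norm of a tensor $W$ is
\[
\cut W=\max_f|W(f)|,\qquad\text{where }W(f)=\sum_eW(e)\prod_kf_k(e_k).
\]
It is attained at sign vectors and is at most $\Vert W\Vert_1$.

\begin{thm}[Recovery in cut norm]\label{thm:tensor}
Let $r\ge1$ and $\varepsilon\in(0,1/2]$. There is a randomized procedure that makes at most $(\varepsilon^{-1}\log d)^{C(r)}$ set queries, each of precision $\alpha\ge(\varepsilon^{-1}\log d)^{-C(r)}$, and has the following property. For all unknown tensors $0\le W\le W^*$ of order $r$ with $\Vert W^*\Vert_1\le1$, its output satisfies $\cut{\widehat W-W}\le\varepsilon$ with probability at least $1-\varepsilon$.
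\end{thm}

We need some vocabulary. A \emph{vertex} is a pair $x=(k,v)\in[r]\times[d]$. The tuple $e$ contains the $r$ vertices $(k,e_k)$. For a tensor $Q$, let $Q(x)$ be its sum over the tuples containing $x$. For $x,x'$ in different positions, let $Q(x,x')$ be its sum over those containing both. A function $u\ge0$ on vertices acts by $(uQ)(e)=Q(e)\prod_{x\in e}u(x)$. A \emph{link} is a set
\[
E=\{e:\ e_l\in\mathrm{dom}\,\pi,\ e_k=\pi(e_l)\},
\]
where $l\ne k$ and $\pi$ is a partial map from $[d]$ to $[d]$.

\begin{lem}[Derived queries]\label{lem:derived}
Let $q\ge1$, and let $u$ be a known function with values in $\{0,1,2,4,\dots,2^q\}$. Let $\varphi$ be the indicator of the tuples that avoid at most $q$ known links, possibly multiplied by the indicator of one more link. Consider a query of precision $\alpha$ to $(\varphi uW,\,uW^*)$ whose vectors take at most five values. It can be simulated with at most $n=(q\alpha^{-1}\log d)^{C(r)}$ set queries to $(W,W^*)$ of precision $1/n$.
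\end{lem}

\begin{proof}
By shrinking domains, we make the avoided links disjoint whenever they join the same two positions. The indicator of avoiding them is then $\prod_{l<k}(1-\sum_E\one_E)$, the sum being over the links that join $l$ and $k$. So $\varphi$ is a signed sum of at most $\Gamma=(q+1)^{r^2}$ products of link indicators. For a uniform sign vector $\sigma$, we have
\[
\one_E(e)=\E\big[\sigma(e_k)\cdot\sigma(\pi(e_l))\one\{e_l\in\mathrm{dom}\,\pi\}\big].
\]
Use independent sign vectors for different links, and draw one of the products at random. This yields random vectors $\sigma_k\in\{0,\pm1\}^d$ with $\varphi(e)=\Gamma\,\E\prod_k\sigma_k(e_k)$. Hence, for a query with free position $l$,
\[
(\varphi uW)[a](v)=\Gamma\,\E\big[u(l,v)\sigma_l(v)\,W[u\sigma a](v)\big].
\]
The variable in brackets is bounded by $(uW^*)[\,|a|\,](v)$. By Hoeffding's inequality, $O(\Gamma^2\alpha^{-2}\log(d/\alpha))$ draws approximate the expectation well enough for all $v$. For each draw, split the vectors $u\sigma a$ into their at most $15(q+2)$ level sets. This writes $W[u\sigma a]$ as a combination of set queries. If these have precision $1/n$, the bracket is obtained with error at most $n^{-1}(uW^*)[\,|a|\,](v)$.
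\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
We use induction on $r$. For $r=1$, one query gives $\Vert\widehat W-W\Vert_1\le\varepsilon$. Let $r\ge2$. It is enough to succeed with probability $2/3$. Indeed, one can then make $O(\log(1/\varepsilon))$ independent runs at accuracy $\varepsilon/3$, and keep an output that lies within $2\varepsilon/3$ of more than half of the outputs.

\medskip\noindent\emph{Parameters.} The constants $C_0$ and $c_0\in(0,1)$ depend only on $r$ and are fixed in Steps 3 and 4. Define, in this order,
\begin{gather*}
J=\lceil6\log(100rd)\rceil,\qquad\gamma=\frac{\varepsilon}{6J},\qquad\zeta=2^{-r}\gamma,\qquad N=\lceil C_0J\zeta^{-2}\log d\rceil,\\
p=\frac1{100(J+N)},\qquad\theta=\frac{c_0\gamma^2p}{4rN},\qquad\eta=\frac{p\zeta\theta^r}{32r},\\
K=\lceil3\cdot10^4r^3\eta^{-2}\rceil,\qquad s_*=\frac{2}{c_0\gamma^2}\log\frac{N+1}{p}.
\end{gather*}
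We call a quantity \emph{moderate} if it is at most $(\varepsilon^{-1}\log d)^{C(r)}$. All these parameters and their inverses are moderate.

\medskip\noindent\emph{Step 1: descent.} Start with $u_0=1$ and $\varphi_0=1$. At level $j$, put $W_j=\varphi_ju_jW$ and $W_j^*=u_jW^*$. A vertex is \emph{active} if $u_j(x)\neq0$, and $s_j$ is the number of active vertices. The guarantees below hold provided $\Vert W_j^*\Vert_1\le100$. Each of the estimation tasks is run with failure probability at most $p$, through Lemma~\ref{lem:derived}.

If $s_j\le s_*$, the descent stops. We set $j_*=j$, $F_j=W_j$ and $L_j=0$. Querying all choices of active singletons gives $\widehat F_j$ with $\Vert\widehat F_j-F_j\Vert_1\le\gamma$. If $s_j>s_*$, we perform four operations.

(a) \emph{Remove the heavy pairs.} We estimate every $W_j(x,x')$ to within $W_j^*(x)/K$. To do so, contract $W_j$ with a uniform sign vector $\sigma$ in the position of $x'$ and with ones in the other positions, leaving the position of $x$ free. The entry at $x$, multiplied by $\sigma(x')$, has mean $W_j(x,x')$ and is bounded by $W_j^*(x)$. By Hoeffding's inequality, a moderate number of queries serves all pairs.

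For each $x$ and each other position, select the $K$ vertices $x'$ with the largest estimates, or all of them if $K\ge d$. The tuples containing a selected pair form a union of at most $r^2K$ links. Let $\varphi_{j+1}$ be the indicator of avoiding all the links selected so far, and set
\[
L_j=\varphi_{j+1}u_jW,\qquad F_j=W_j-L_j .
\]
An unselected pair has an estimate no larger than the average of the $K$ selected ones, which is at most $2W_j^*(x)/K$. So $L_j(x,x')\le3W_j^*(x)/K$ for all pairs. Define the convex functional
\[
\Lambda(Q)=\sum_x\Big(\sum_{x'}Q(x,x')^2\Big)^{1/2}.
\]
Then $\Lambda(L_j)\le(3r/K)^{1/2}\sum_xW_j^*(x)\le100r(3r/K)^{1/2}\le\eta$.

(b) \emph{Estimate the removed part.} Assign each tuple to the first new link that contains it. This splits $F_j$ into at most $r^2K$ pieces, each of the form allowed in Lemma~\ref{lem:derived}. Consider a piece supported on the link $E=\{e_k=\pi(e_l)\}$. Sum it over position $k$, and do the same with $W_j^*$. We obtain a pair of order $r-1$ that can be queried, and the induction hypothesis applies after division by $100$. Multiplying the resulting estimate by $\one_E$ gives an estimate of the piece. This does not increase the error in cut norm, because on $E$ the factor $f_l(e_l)f_k(e_k)$ is a function of $e_l$ alone. We thus obtain, at moderate cost, $\widehat F_j$ with
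\begin{equation}\label{eq:heavy}
\cut{\widehat F_j-F_j}\le\gamma .
\end{equation}

(c) \emph{Estimate the vertex masses.} With $r$ queries we get $w_j\ge0$ such that $\sum_x|w_j(x)-L_j(x)|\le\eta$. In particular $\Vert w_j\Vert_1\le101r$. Let $\mathcal Q_j$ be the set of tensors $Q\ge0$, supported on tuples of active vertices, such that
\[
\Vert Q\Vert_1\le100,\qquad\Lambda(Q)\le\eta,\qquad\sum_x\big(Q(x)-w_j(x)\big)_+\le\eta .
\]
This set is known, compact and convex, and it contains $L_j$.

(d) \emph{Subsample.} Take the $\lfloor s_j/2\rfloor$ active vertices with the smallest $w_j$. For each of them, independently, let $\xi_j(x)$ be $0$ or $2$ with equal probability. Put $\xi_j(x)=1$ elsewhere and $u_{j+1}=\xi_ju_j$. By construction,
\begin{equation}\label{eq:levels}
\xi_jL_j=W_{j+1}=F_{j+1}+L_{j+1}.
\end{equation}

The sequence $\Vert W_j^*\Vert_1$ is a nonnegative martingale, so it exceeds $100$ with probability at most $1/100$. Each subsampling multiplies the expected number of active vertices by at most $5/6$, so $\Prob(j_*>J)\le rd(5/6)^J\le1/100$. In that case the procedure gives up.

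\medskip\noindent\emph{Step 2: compressed updates.} At each level $j<j_*$ we maintain a list of linear constraints, initially empty. The current estimate $Q_j$ of $L_j$ is the minimizer of $\Psi(Q)=\sum_eQ(e)\log Q(e)$ over the elements of $\mathcal Q_j$ satisfying them. We put $Q_{j_*}=0$.

A \emph{call} at level $j$ receives a test $f$ with values in $\{0,\pm\frac12,\pm1\}$. For $l=1,\dots,r$ in turn, it does the following.
\begin{itemize}
\item Draw a fresh \emph{mask} $\omega$, made of independent Bernoulli variables of mean $\theta$ on the active vertices. Put $a_k=f_k\omega/\theta$ for $k\ne l$.
\item Query $L_j[a]$ and subtract $Q_j[a]$ from the answer, obtaining $\widetilde g_l$.
\item Replace $f_l$ by the sign of $\widetilde g_l$, with $\mathrm{sgn}\,0=1$.
\end{itemize}
One more query gives an estimate $y$ of $L_j(f)$ for the final $f$. The constraint $Q(f)\ge y-\zeta/8$ is added, unless it makes the list infeasible, and $Q_j$ is recomputed.

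To analyse a call, let $\Delta=L_j-Q_j$, and let $g_l=\Delta[(f_k)_{k\ne l}]$ be the exact contraction at stage $l$. After this stage, the value of $\Delta(f)$ is
\begin{equation}\label{eq:response}
\langle g_l,\mathrm{sgn}\,\widetilde g_l\rangle\ge\Vert g_l\Vert_1-2\Vert g_l-\widetilde g_l\Vert_1,
\end{equation}
and $\Vert g_l\Vert_1$ is at least the previous value of $|\Delta(f)|$.

For $Q\in\mathcal Q_j$, the masked contraction $Q[a]$ is unbiased. In its entry at a vertex $x$, two tuples contribute independently unless they share a second vertex. So this entry has variance at most $\theta^{-r}\sum_{x'}Q(x,x')^2$. The expected $\ell^1$ error is therefore at most $\theta^{-r/2}\Lambda(Q)\le\theta^{-r/2}\eta$. Apply this to $L_j$ and $Q_j$ at the $r$ stages. By Markov's inequality and the choice of $\eta$, the masks cause a total error at most $\zeta/8$, with probability at least $1-p/2$. A query of precision $\alpha$ adds at most $100\alpha\theta^{-r}$. Hence, for a moderate $1/\alpha$, with probability at least $1-p$,
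\begin{equation}\label{eq:call}
\sum_l\Vert g_l-\widetilde g_l\Vert_1\le\zeta/4\qquad\text{and}\qquad|y-L_j(f)|\le\zeta/8 .
\end{equation}

As long as (\ref{eq:call}) holds for every call, $L_j$ satisfies all the constraints of its level. Suppose moreover that the test received has $|\Delta(f)|\ge\zeta$. By (\ref{eq:response}), the final test has $\Delta(f)\ge\zeta/2$. The new constraint then forces $Q_j$ to move by at least $\zeta/4$ in $\ell^1$.

On $\mathcal Q_j$, the function $\Psi$ is strongly convex for the $\ell^1$ norm with modulus $1/100$, since $\sum_ez(e)^2/Q(e)\ge\Vert z\Vert_1^2/\Vert Q\Vert_1$. The old $Q_j$ minimizes $\Psi$ on a convex set containing the new one. So such a call increases $\Psi(Q_j)$ by at least $\zeta^2/3200$, and no call decreases it.

\medskip\noindent\emph{Step 3: reconciling the levels.} Repeat the following round, at most $N$ times. Look for a level $j<j_*$ and sign vectors $f$ such that
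\[
\big|(\xi_jQ_j-\widehat F_{j+1}-Q_{j+1})(f)\big|>3\gamma .
\]
This search involves only known tensors. If there is no such pair, stop and return $\widehat W=\widehat F_0+Q_0$. Otherwise, call level $j$ with the test $\xi_jf/2$ and, if $j+1<j_*$, call level $j+1$ with the test $f$.

By (\ref{eq:heavy}) and (\ref{eq:levels}), in such a round
\[
|(L_j-Q_j)(\xi_jf/2)|>2^{-r}\gamma=\zeta\qquad\text{or}\qquad|(L_{j+1}-Q_{j+1})(f)|>\gamma .
\]
By Step 2, the round increases $\sum_j\Psi(Q_j)$ by at least $\zeta^2/3200$. The oscillation of $\Psi$ on $\mathcal Q_j$ is at most $C(r)\log d$. For $C_0$ large enough, the procedure therefore stops before round $N$, and then
\begin{equation}\label{eq:consistent}
\cut{\xi_jQ_j-\widehat F_{j+1}-Q_{j+1}}\le3\gamma\qquad\text{for all }j<j_* .
\end{equation}

\medskip\noindent\emph{Step 4: the subsample sees the error.} We claim that, outside an event of probability $2p$ per level, the final estimates satisfy
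\begin{equation}\label{eq:general}
\cut{L_j-Q_j}\le\cut{\xi_j(L_j-Q_j)}+\gamma .
\end{equation}
Condition on the descent up to the moment just before $\xi_j$ is drawn, and assume that its guarantees have held so far.

First let $Q\in\mathcal Q_j$ be fixed, and choose $f$ with $(L_j-Q)(f)=\cut{L_j-Q}$. Multiply $Q(e)$ by $\prod_{x\in e}\min(1,w_j(x)/Q(x))$. The resulting tensor $Q'$ satisfies $Q'(x)\le w_j(x)$ and $\Vert Q-Q'\Vert_1\le\eta$. Define $L_j'$ in the same way. The variable $(\xi_j(L_j'-Q'))(f)$ has mean $(L_j'-Q')(f)$, and changing $\xi_j(x)$ changes it by at most $\beta_x=2^{r+1}w_j(x)$.

Each subsampled vertex has $w_j(x)\le2\Vert w_j\Vert_1/s_j$, so $\sum_x\beta_x^2\le C(r)/s_j$. The bounded differences inequality \cite{McDiarmid} bounds the probability of a downward deviation $z$ by $\exp(-2z^2/\sum_x\beta_x^2)$. We take $z=\gamma/2$. The two truncations cost at most $2\eta(1+2^r)\le\gamma/2$. This fixes $c_0$ such that
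\begin{equation}\label{eq:fixed}
\Prob\big(\cut{\xi_j(L_j-Q)}<\cut{L_j-Q}-\gamma\big)\le e^{-c_0\gamma^2s_j}.
\end{equation}

The actual $Q_j$ depends on $\xi_j$, but only through a short message. Draw in advance the masks, and the randomness used to answer the queries, for each of the at most $N$ calls at level $j$. These are independent of $\xi_j$, and we condition on them too. A call replaces all $r$ vectors of its test, and it reads the test only on its masks. Hence, after any given number of calls, $Q_j$ is determined by the values read on the masks. Each of these has five possibilities.

By Markov's inequality, with probability at least $1-p$ the masks have total size at most $rN\theta s_j/p=c_0\gamma^2s_j/4$. In that case $Q_j$ belongs to a list of at most
\[
(N+1)\,5^{c_0\gamma^2s_j/4}\le(N+1)\,e^{c_0\gamma^2s_j/2}
\]
elements of $\mathcal Q_j$, and this list does not depend on $\xi_j$. Since $s_j>s_*$, a union bound in (\ref{eq:fixed}) over the list gives probability at most $p$. This proves the claim.

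\medskip\noindent\emph{Step 5: conclusion.} The exceptional events have total probability at most $2/100+(5J+2N+1)p<1/3$. Outside them, (\ref{eq:general}), (\ref{eq:levels}), (\ref{eq:consistent}) and (\ref{eq:heavy}) give
\[
\cut{L_j-Q_j}\le\cut{L_{j+1}-Q_{j+1}}+5\gamma .
\]
As $L_{j_*}=Q_{j_*}=0$, we obtain $\cut{W-\widehat W}\le(5J+1)\gamma\le\varepsilon$.

There are moderately many derived queries, each with a moderate $1/\alpha$. Each involves at most $Jr^2K+1$ links and weights at most $2^J$. Lemma~\ref{lem:derived} simulates it directly from $(W,W^*)$, so the costs of the levels add up. The total cost is moderate.
\end{proof}

\section{The cost of all Sobol' indices}\label{sec:main}

We can now state the main result. A procedure may choose its evaluation points at random and in the light of earlier results.

\begin{thm}[All indices from few gradients]\label{thm:main}
Let $\varepsilon\in(0,1/2]$ and $\kappa\ge1$. Put $t=\varepsilon/(4\kappa)$ and $R=\lceil t^{-1}\log^2(2/t)\rceil$. There is $C=C(\varepsilon,\kappa)$ such that, for all $d\ge3$, $B\ge2$ and $\delta\in(0,1/2]$, a procedure using at most
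\[
(B\log d)^{C}\log(1/\delta)
\]
evaluations of $\nabla h$ returns numbers $\widehat T_U$ with
\begin{equation}\label{eq:goal}
\Prob\Big(\max_{U\subseteq[d]}|\widehat T_U-T_U|\le\varepsilon\Big)\ge1-\delta,
\end{equation}
for every $h$ such that $M_1\le\kappa$ and $M_1,\dots,M_R\le B$.

For models with $D_V=0$ whenever $|V|>m$, it is enough that $M_1,\dots,M_m\le B$, and $(\varepsilon^{-1}B\log d)^{C(m)}\log(1/\delta)$ gradients suffice.

In both cases, the gradients can be replaced by $2d$ times as many values of $h$.
\end{thm}

\begin{proof}
We first construct a polynomial $P$ of degree $R$ such that
\begin{equation}\label{eq:poly}
P(0)=0,\qquad(1-t)^k|1-P(k)|\le t\quad\text{for }k\ge1 .
\end{equation}
Let $\mathcal T_R$ be the Chebyshev polynomial of degree $R$, let $A=3R/t$, and set
\[
1-P(x)=\mathcal T_R\Big(\frac{A+1-2x}{A-1}\Big)\Big/\mathcal T_R\Big(\frac{A+1}{A-1}\Big).
\]
The numerator has modulus at most $1$ on $[1,A]$, and at most $(8x/A)^R\le e^{tx}$ for $x>A$. The denominator is at least $\frac12e^{2R/\sqrt A}\ge1/t$. This proves (\ref{eq:poly}).

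Write $P(x)=\sum_{r=1}^Rb_r\binom xr$. By the definition of $W^{(r)}$,
\begin{equation}\label{eq:expansion}
\widetilde T_U:=\sum_V(1-t)^{|V|}P(|V\cap U|)\,D_V=\sum_{r=1}^R\frac{b_r(1-t)^r}{r!}\,W^{(r)}(\one_U,\dots,\one_U).
\end{equation}
If $V\cap U\ne\emptyset$, the coefficient of $D_V$ differs from $1$ by at most $t|V|+t$. Otherwise it is zero. By (\ref{eq:poincare}), $|\widetilde T_U-T_U|\le2tM_1\le\varepsilon/2$ for every $U$.

For each $r\le R$, apply Theorem~\ref{thm:tensor} to the pair $(W^{(r)},W^{(r)*})$ divided by $r!B$, with accuracy
\[
\varepsilon'=\min\Big(\frac1{3R},\ \frac{\varepsilon}{2B\sum_r|b_r|}\Big).
\]
Answer its queries by Proposition~\ref{prop:query}, and substitute the estimated tensors in (\ref{eq:expansion}). With probability at least $2/3$, this changes every $\widetilde T_U$ by at most $\varepsilon/2$. The cost is $(B\log d)^C$. Repeating $O(\log(1/\delta))$ times and taking the median for each $U$ gives (\ref{eq:goal}).

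When interactions have order at most $m$, take $t=\varepsilon/(4B)$, $R=m$ and $b_r=(-1)^{r-1}$. Then $P(k)=1$ for $1\le k\le m$, and the same argument applies with exponents that depend only on $m$. The last assertion follows from the last part of Proposition~\ref{prop:query}.
\end{proof}

\begin{cor}[Normalized indices and factor fixing]
Consider the event in (\ref{eq:goal}). If $D\ge1$, the ratios $\widehat T_U/\widehat T_{[d]}$ give all closed and total Sobol' indices to within $4\varepsilon$. Moreover, in any family of groups, even one chosen after the runs, a minimizer of $\widehat T_U$ minimizes $T_U$ to within $2\varepsilon$. In particular, the same runs give a nearly optimal set of $k$ inputs to fix, for every $k$.
\end{cor}

\begin{proof}
The error on a ratio is at most $2\varepsilon/\widehat T_{[d]}\le4\varepsilon$. The second statement follows from the uniform bound.
\end{proof}

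The next result shows that both the derivatives and some growth in $d$ are needed. It also shows that the model itself cannot be recovered at a comparable cost.

\begin{prop}[Lower bounds on the cost]\label{prop:lower}
Let $\mathcal P_m$ be the set of polynomials of degree at most $m$, in standard normal inputs, with variance in $[1/2,2]$. Consider procedures that succeed with probability at least $2/3$ on each model of the class. There are $c,c_m>0$ such that the following hold for large $d$.
\begin{enumerate}
\item Estimating all $T_U$ to within $1/100$ on $\mathcal P_1$ takes at least $cd$ values of $h$.
\item Estimating all $T_U$ to within $1/100$ on $\mathcal P_2$ takes at least $c\log d$ evaluations of $(h,\nabla h)$.
\item Estimating $h$ to within $1/100$ in $L^2$ on $\mathcal P_m$ takes at least $c_md^{m-1}$ evaluations of $(h,\nabla h)$.
\end{enumerate}
\end{prop}

\begin{proof}
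We use random models that belong to the class with probability tending to one. Let $n$ be the number of runs.

Let $a\sim\mathcal N(0,\mathrm{Id}/s)$ in $\R^s$, and suppose that $n'\le s$ adaptively chosen linear forms of $a$ are observed. We may take them orthonormal. The answers are then independent $\mathcal N(0,1/s)$ variables, and given the data, the unobserved component of $a$ is still centered and isotropic Gaussian. Redraw the observed component. This produces $a'$ with the law of $a$, independent of the data, such that $\E|a-a'|^2=2n'/s$.

1. Take $h=\sum_ia_ix_i$, so that $T_U(a)=\sum_{i\in U}a_i^2$. Then
\[
\E\max_U|T_U(a)-T_U(a')|\le\E\,|a-a'|\,|a+a'|\le2(2n/d)^{1/2}.
\]
If $n/d$ is small, a successful procedure is thus within $2/100$ of the table of $a'$ with probability at least $1/2$. By independence, some fixed table has the same property. But the tables of two independent draws $a',a''$ are at distance at least $\frac12\sum_i|a_i'^2-a_i''^2|$, which tends to $2/\pi$ in probability. This is a contradiction.

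3. Take $h=\sum_{|V|=m}a_V\prod_{i\in V}x_i$, with $s=\binom dm$ and $n'=n(d+1)$. The same argument applies, since the distance between two independent draws tends to $\sqrt2$.

2. We may assume $d=2q$ and write $x=(y,z)$ with $y,z\in\R^q$. Take
\[
h=q^{-1/2}y^\top Az,\qquad A=\Pi+\sigma q^{-1/2}G,\qquad\sigma=1/200,
\]
where $\Pi$ is the matrix of a uniform permutation $\pi$ and $G$ has independent standard normal entries. A run reveals only $Az$ and $A^\top y$. After $n$ runs, we have observed the projection of $A$ on the sum of two spaces: the matrices whose rows lie in the span of the queried $z$, and those whose columns lie in the span of the queried $y$. As $\Pi$ is orthogonal, its projection on this sum has squared Frobenius norm at most $2n$.

Apply the chain rule to the successive orthogonal increments of the observed space. The Kullback--Leibler divergence from the law of the data given $\pi$ to their law when $\Pi$ is replaced by $0$ is at most $2n/(2\sigma^2/q)$. So the data carry at most $nq/\sigma^2$ nats of information about $\pi$.

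With probability tending to one, $\Vert G\Vert_F\le2q$, and then
\[
q^{-1}\sum_{i,j}|A_{ij}^2-\Pi_{ij}|\le q^{-1}\Vert A-\Pi\Vert_F\Vert A+\Pi\Vert_F\le5\sigma .
\]
The closed variance of the group $(y_S,z_{S'})$ is $q^{-1}\sum_{S\times S'}A_{ij}^2$. A successful procedure therefore gives every $|\pi(S)\cap S'|/q$ to within $2/100+5\sigma<1/16$.

Suppose that $\pi$ and $\pi'$ are both compatible with these estimates. For a uniform random set $S$, the mean of $|S|-|\pi'(S)\cap\pi(S)|$ is one quarter of the number of points where $\pi\neq\pi'$. This number is thus at most $q/2$. Hence the data place $\pi$ in a list of at most $2^qq^{q/2}$ permutations, with probability at least $1/2$. Fano's inequality gives
\[
\frac{nq}{\sigma^2}+\log2\ge\frac12\log\frac{q!}{2^qq^{q/2}}=\Big(\frac14-o(1)\Big)q\log q .\qedhere
\]
\end{proof}

\paragraph{Link to other works.}
Proposition~\ref{prop:query} combines the mixed differences of Liu and Owen \cite{LiuOwen} with the Gaussian covariance identity, see \cite{Houdre}. That identity sums the derivative-based Parseval series of \cite{RGI} in closed form.

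Several ideas in Section~\ref{sec:tensor} have a history. The cut norm is that of Frieze and Kannan \cite{FK}. Computing best responses from a small sample is classical for dense constraint problems \cite{GGR,AFKK}, and subsampling theorems for sparser instances appear in \cite{BHHS}. Heavy pairs are found as in the sketch of \cite{CCF}. Entropy-based corrections are standard, see for instance \cite{HR}, and short descriptions are known to prevent overfitting under adaptive reuse of data \cite{Dwork}. The closest recovery result that we know concerns matrices: a graph Laplacian can be approximated spectrally from polylogarithmically many matrix-vector products \cite{Jambulapati}. Theorem~\ref{thm:tensor} treats every fixed order, with noisy answers and without any density or regularity assumption. Its main ingredient is the reconciliation of nested subsamples, which lets each subsample be reused for all corrections.

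For Boolean functions, the problem corresponding to factor fixing is tolerant junta testing, for which \cite{CPS} uses $2^{\widetilde O(k^{1/3})}$ values. That result needs no smoothness, and Theorem~\ref{thm:main} does not supersede it.

\section{Examples on analytical functions}\label{sec:examples}

\subsection{Polynomial chaos of fixed degree}
Let $h$ be any polynomial of degree $m$ in standard normal inputs, with $D=1$. Gaussian hypercontractivity gives $\Vert\partial_Ih\Vert_4^2\le3^m\nu_I$. Also $\sum_{|I|=r}\nu_I\le m^r/r!$. So $M_r\le9^m$ for all $r$, and $(\varepsilon^{-1}\log d)^{C(m)}$ gradients give all the indices, with no condition on the coefficients. For fixed $m\ge2$ and accuracy $1/100$, the worst-case numbers of runs are as follows.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Task & Necessary & Sufficient\\\hline
All indices, from values & $cd$ & $d(\log d)^{C(m)}$\\
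All indices, from gradients & $c\log d$ & $(\log d)^{C(m)}$\\\hline
\end{tabular}
\end{center}
By comparison, an accurate surrogate requires at least $c_md^{m-1}$ gradients.

Single-input measures cannot replace the full table. For $h=q^{-1/2}\sum_{i\le q}y_iz_{\pi(i)}$ with $q$ even, all inputs have the same DGSM and the same total index. Yet the closed index of a group containing half of the inputs ranges from $0$ to $1/2$.

\subsection{Functions with interactions of every order}
For a ridge function $h(x)=g(a\cdot x)$ with $|a|=1$, we have $M_r\le\Vert g^{(r)}\Vert_\infty^2/r!$. For a separable function $h=\prod_i(1+g_i(x_i))$ with centered $g_i$, each $\Vert1+g_i\Vert_4$ is at least $1$, and so
\[
M_r\le\frac{\Vert h\Vert_4^2}{r!}\Big(\sum_i\Vert g_i'\Vert_4^2\Big)^r .
\]
Since $M_r^{1/2}$ is a seminorm, such bounds pass to convex combinations with arbitrarily many terms. The first part of Theorem~\ref{thm:main} applies to these models, and the procedure does not need to know their form.

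\section{Further works}\label{sec:further}

For smooth models, an adjoint reduces the number of runs needed for all closed and total indices from nearly linear to polylogarithmic in the dimension. Several questions remain. The exponent $C(r)$ grows quickly in our induction, and its optimal value is unknown. The search in Step 3 is exhaustive, so a practical method would need an efficient substitute. The procedure is adaptive, and we do not know whether a single fixed design can achieve the same cost. Finally, it would be useful to determine how much smoothness beyond a bound on $M_1$ is necessary, and whether groups with very small indices can all be estimated to relative accuracy.

\end{document}
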